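\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\bo}{\mathring{b}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Volume renormalization in every codimension]{Volume renormalization of singular Yamabe spaces in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Yamabe problem, renormalized volume, Graham-Witten energy, knot energy}
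\subjclass[2020]{Primary: 53C18, 53C40; Secondary: 53A55}

\begin{document}
\begin{abstract}
Kushtagi and McKeown obtained conformal invariants of a closed submanifold $\Sigma^n\subset M^{n+k}$ from the volume of a singular Yamabe metric, provided $k$ avoids a finite exceptional set. We treat every $k$. For odd $n$, we show that the renormalized volume is conformally invariant in all codimensions, under a parity condition that we prove is needed exactly when there is an integral indicial root in $(0,n]$. For even $n$, their theorem fails in every exceptional codimension, but the energy continues to a rational function of the codimension. Its finite part is a conformally invariant energy for every $k$, and its value at infinity is the Graham-Witten energy. In the critical codimension we obtain a canonical nonlocal invariant, which for curves is the M\"obius energy. Finally, we prove that the renormalized volume of a knot in $\sph^3$ is at least $-4\pi^2$, with equality only for round circles.
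\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma^n$ be a closed embedded submanifold of a closed connected Riemannian manifold $(M^{n+k},g)$, with $n,k\geq1$, and let $t$ be the distance to $\Sigma$. In the \emph{singular Yamabe problem} one seeks $u>0$ on $M\setminus\Sigma$ such that $g^+=u^{-2}g$ is complete and
\begin{equation}\label{sy}
R_{g^+}=(k-n-2)(n+k-1).
\end{equation}
The volume of $\{t>\eps\}$ with respect to $g^+$ diverges as $\eps\to0$, and its expansion contains conformal invariants. In this paper we determine what becomes of these invariants in the codimensions where they have not been defined. We also relate them to other conformal energies.

Volume renormalization was first developed for Poincar\'e-Einstein metrics; see \cite{g99}. Graham and Witten \cite{gw99} applied it to minimal submanifolds of such spaces. For even $n$ they obtained a conformally invariant energy $\cE^{GW}$ of $\Sigma$, studied further in \cite{gr20}; see \cite{ag24,cklty} for more recent constructions of submanifold invariants. Graham \cite{g17} and Gover and Waldron \cite{gw17} renormalized the singular Yamabe volume of a manifold with boundary.

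Higher codimension was taken up by Kushtagi and McKeown \cite{km}. When $k<n+2$, the solution of (\ref{sy}) exists, is unique, and is polyhomogeneous with $u/t\to1$ \cite{ln74,am88,maz91}. When $k>n+2$, there may be many solutions \cite{mp96}. Set
\begin{gather*}
k_j=n+2+j(n-j),\qquad 1\leq j\leq n,\\
E_n=\{k_j:j\text{ even}\},\qquad O_n=\{k_j:j\text{ odd}\}.
\end{gather*}
The main theorem of \cite{km} (Theorem 1.1, and in general form Theorem 1.4) assumes that $k\notin E_n$ and that $u/t$ is smooth on $M$ modulo $o(t^n)$; both hold automatically if $k<n+2$. For odd $n$, it says that the volume expansion has no logarithmic term and that its constant term $V_{n,k}$ is conformally invariant. For even $n$, it says that the coefficient $\cE_{n,k}$ of $\log\frac1\eps$ is conformally invariant, independent of $u$, and the integral of a local invariant.

We drop both assumptions. Let $\St=SN\Sigma$ be the unit normal bundle, and identify a deleted neighborhood of $\Sigma$ with $(0,t_0)\times\St$. By a \emph{formal solution} we mean a smooth $u>0$ on $M\setminus\Sigma$ that satisfies (\ref{sy}) modulo $o(t^n)$ and has a polyhomogeneous expansion
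\begin{equation}\label{phg}
u/t\sim1+\sum_{\re s>0,\ p\geq0}t^s(\log t)^pv_{s,p},\qquad v_{s,p}\in C^\infty(\St;\mathbb{C}).
\end{equation}
The exponents $s$ may be complex, and exact solutions of this form are included. We call $u$ \emph{even} if every term with $\re s\leq n$ has $s\in\mathbb{Z}$ and $v_{s,p}(-\theta)=(-1)^sv_{s,p}(\theta)$. Logarithms are allowed. This condition is conformally invariant, and even formal solutions exist for all $n$ and $k$. For any formal solution,
\begin{equation}\label{volexp}
\begin{split}
\vol_{g^+}(\{t>\eps\})={}&\sum_{s\neq n}\sum_{p\geq0}c_{s,p}\,\eps^{s-n}(\log\eps)^p\\
&+\sum_{p\geq1}\cE^{(p)}\left(\log\tfrac1\eps\right)^p+V+o(1),
\end{split}
\end{equation}
where the sums are finite and $0\leq\re s\leq n$. Our first result gives the exact range of validity of the theorem of \cite{km}.

\begin{theorem}\label{mainthm}
Let $n,k\geq1$, and let $u$ be a formal solution.
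\begin{enumerate}[(a)]
\item\label{mainodd} Let $n$ be odd. Suppose that $k\notin E_n\cup O_n$, or that $k$ is arbitrary and $u$ is even. Then every $\cE^{(p)}$ vanishes and $V$ is conformally invariant.
\item\label{maineven} Let $n$ be even. Suppose that $k\notin E_n\cup O_n$, or that $k\in O_n$ and $u$ is even. Then $\cE^{(p)}=0$ for $p\geq2$, and $\cE^{(1)}$ equals the local, conformally invariant energy $\cE_{n,k}$.
\item\label{mainsharp} For every $n$ and every $k\in E_n\cup O_n$, there is a triple $(M,g,\Sigma)$ for which the coefficients $\cE^{(p)}$ depend on the formal solution. If $n$ is even and $k\in E_n$, this happens already among even solutions.
\end{enumerate}
The invariants in \ref{mainodd} and \ref{maineven} are unchanged if, with $g^+$ fixed, $t$ is replaced by the distance function of any smooth metric, conformal to $g$ or not.
\end{theorem}

For even $u$ and $k\notin E_n$, parts \ref{mainodd} and \ref{maineven} are the result of \cite{km}. It is remarked there that irrational powers of $t$ should do no harm. That requires an additional argument: the two indicial roots sum to $n$, so the product of their coefficients appears at the very order that determines $\cE^{(1)}$. We show that its contribution cancels.

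By \ref{mainsharp}, an energy for even $n$ and $k\in E_n$ cannot be defined as $\cE^{(1)}$. We obtain one by varying the codimension. Let $r^{-2}(dr^2+g_r)$ be the formal Poincar\'e metric of $g$. For an integer $m\geq0$, let $M_m$ be the product of $M$ with a small ball in $\mathbb{R}^m_w$, with metric $g^{[m]}=g_{|w|}+|dw|^2$. Then $M_0=M$, and $\Sigma$ has codimension $k+m$ in $M_m$.

\begin{theorem}\label{ratthm}
Let $n$ be even and $k\geq1$ arbitrary. There is a unique rational function $\cW(\kappa)$ such that
\begin{equation}\label{interp}
\cE_{n,k+m}(M_m,\Sigma)=\vol(\sph^{k+m-1})\,\cW(k+m)
\end{equation}
for all integers $m\geq0$ with $k+m\notin E_n$. It has the following properties.
\begin{enumerate}[(a)]
\item\label{ratinv} Its poles in $\{\re\kappa>0\}$ lie in $E_n$. Each of its Laurent coefficients is a conformal invariant of $(M,\Sigma)$ and is the integral over $\Sigma$ of a local extrinsic Riemannian invariant.
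\item\label{ratlim} $\displaystyle\lim_{\kappa\to\infty}\cW(\kappa)=\cE^{GW}(M,\Sigma)$.
\end{enumerate}
\end{theorem}

Thus $\vol(\sph^{k-1})$ times the constant Laurent coefficient of $\cW$ at $\kappa=k$ extends $\cE_{n,k}$ to \emph{every} codimension. The extension is nonzero on round spheres (section \ref{calcsec}), so it is not the integral of a pointwise conformal invariant. Part \ref{ratlim} answers, in all even dimensions, the question raised in \cite{km} of how the singular Yamabe and Graham-Witten energies are related: they are two values of one rational function. The space $M_m$ is a curved version of the conformal equivalence $\sph^{N+m}\setminus\sph^N\cong\mathbb{H}^{N+1}\times\sph^{m-1}$. Treating $m$ as a parameter is in the spirit of dimensional regularization and of the weighted spaces of Case and Chang \cite{cc16}.

For odd $n$ and $k>n+2$, the volume $V$ is an invariant of $g^+$, and we do not obtain an invariant of the pair $(M,\Sigma)$ alone. Proposition \ref{nonconst} shows that $V$ does vary among exact solutions. At $k=n+2$, however, there is still a canonical solution. Complete scalar-flat metrics in this setting were constructed by Ma and McOwen \cite{mm92}.

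\begin{theorem}\label{critthm}
Let $n$ be odd and $k=n+2$, and suppose $(M,[g])$ has positive Yamabe constant. Then (\ref{sy}) has exactly one solution with $u/t\to1$, and it is polyhomogeneous. For this solution, $\cE^{(p)}=0$ for $p\geq2$ and $\cE^{(1)}$ is a conformal invariant of $(M,\Sigma)$. If $\Sigma$ is a simple closed curve in $\mathbb{R}^4\subset\sph^4$, then
\[
\cE^{(1)}=16\left(\iint_{\Sigma\times\Sigma}\left(\frac1{|y-y'|^2}-\frac1{d_\Sigma(y,y')^2}\right)dy\,dy'-4\right).
\]
\end{theorem}

The double integral is O'Hara's M\"obius energy \cite{oh91}, which exceeds $4$ unless $\Sigma$ is a circle \cite{fhw}.

Our last result concerns the invariant $V_{1,2}$ of a knot $\Sigma\subset\sph^3$. In \cite{km} it is computed to be $-4\pi^2$ for the circle, and it is asked how it behaves on other knots and how it compares with other energies. Let $\ell_c(\Sigma)\geq2\pi$ be the conformal length \cite{ly82}, the supremum of the lengths of the M\"obius images of $\Sigma$. The round two-spheres $S$, with center $x\in\sph^3$ and radius $r<\frac\pi2$, carry the M\"obius invariant measure $dS=(\sin r)^{-4}dx\,dr$. Set
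\[
\mathcal{M}(\Sigma)=\int\left(\tfrac12\#(S\cap\Sigma)-1\right)_+dS.
\]
Up to the choice of multiplicity, this is the measure of non-trivial spheres of Langevin and O'Hara \cite{lo05}.

\begin{theorem}\label{knotthm}
For every smooth knot $\Sigma\subset\sph^3$,
\[
V_{1,2}(\Sigma)+4\pi^2\geq\max\left\{3\pi\left(\ell_c(\Sigma)-2\pi\right),\ 6\,\mathcal{M}(\Sigma)\right\}.
\]
In particular $V_{1,2}\geq-4\pi^2$, and equality holds only for round circles. Moreover, $V_{1,2}\to+\infty$ along any sequence of knots converging uniformly to an immersed curve with a double point.
\end{theorem}

Bernstein \cite{ber22} proved an analogous comparison between conformal length and the renormalized area of minimal surfaces.

Section \ref{setupsec} sets up notation and parity. In section \ref{expsec} we describe all formal solutions to the order needed. Theorems \ref{mainthm} and \ref{critthm} are proved in section \ref{volsec}, Theorem \ref{ratthm} in section \ref{codimsec}, and Theorem \ref{knotthm} in section \ref{knotsec}. In section \ref{calcsec} we compute $\cW$ for spheres and for surfaces.

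\section{Preliminaries}\label{setupsec}
We write $N=n+k$, $c=n+2-k$, $h_0=g|_{T\Sigma}$, and $D=t\partial_t$. The round metric on the fibers of $\St$ is $\bo$, and integrals over $\St$ are with respect to $dV_{\bo}dV_{h_0}$. Equation (\ref{sy}) reads $L_g[u]=0$, where
\begin{equation}\label{leq}
L_g[u]=c+\frac{R_{u^{-2}g}}{N-1}=c-N|du|_g^2+2u\Delta_gu+\frac{R_g}{N-1}u^2.
\end{equation}
Clearly $L_g[u\phi]=L_{u^{-2}g}[\phi]$. Hence, if $u_*$ is a formal solution and $g_*=u_*^{-2}g$, the equation for $u_*(1+\chi)$ to be another is
\begin{equation}\label{chieq}
2(\Delta_{g_*}-c)\chi+2\chi\Delta_{g_*}\chi-N|d\chi|^2_{g_*}-c\chi^2=o(t^n).
\end{equation}

The map $\beta(t,\theta)=\exp(t\theta)$ is defined on $(-t_0,t_0)\times\St$ and is invariant under the involution $\iota(t,\theta)=(-t,-\theta)$. We call an expansion \emph{even} if its terms with $\re s\leq n$ have integer exponents and are $\iota$-invariant when $\log t$ is read as $\log|t|$. Thus a formal solution $u$ is even when the expansion of $u/t$ is. Smooth functions on $M$ have even expansions. The change between the polar coordinates of two metrics is smooth across $t=0$ and commutes with $\iota$, so the notion does not depend on the metric.

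The metric $t^{-2}\beta^*g$ is $\iota$-invariant. Its inverse, its Laplacian, and its scalar curvature have coefficients smooth across $t=0$ when written in terms of $D$ and vector fields on $\St$. At $t=0$ they reduce to those of $\mathbb{H}^{n+1}\times\sph^{k-1}$:
\begin{equation}\label{model}
(D\chi)^2+|d\chi|_{\bo}^2,\qquad D^2-nD+\Delta_{\bo},\qquad -c(N-1);
\end{equation}
compare \cite[sections 2 and 4]{km}. Since $L_g[tv]=L_{t^{-2}g}[v]$, the map $v\mapsto L_g[tv]$ preserves even expansions.

A \emph{radial function} is a function $\rho\geq0$ near $\Sigma$ whose square is smooth, vanishes exactly on $\Sigma$, and has positive definite Hessian on $N\Sigma$. The distance function of any smooth metric is radial. We have $\beta^*\rho^2=t^2a^2$ with $a$ smooth, positive, and $\iota$-invariant. The map $(t,\theta)\mapsto(ta,\theta)$ commutes with $\iota$, and therefore so does its inverse. Thus
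\begin{equation}\label{psi}
\{\rho>\eps\}=\{t>\eps\Psi(\eps,\theta)\},\qquad\Psi>0\text{ smooth and $\iota$-invariant}.
\end{equation}

\noindent\textbf{Conventions.} We take $\Delta=\diver\grad$, and $\Delta_{\bo}=0$ if $k=1$. Polyhomogeneous expansions have finitely many terms below any given real part and may be differentiated termwise. The \emph{$s$-block} of an expansion is the sum of its terms with exponent $s$.

\section{Expansion Theorems}\label{expsec}
\subsection{Even solutions}
By (\ref{leq}) and (\ref{model}), adding an $s$-block $\varphi$ with $\re s>0$ to $v=u/t$ changes $L_g[u]$ by $2I(D)\varphi$ plus terms of higher order, where
\[
I(s)=\Delta_{\bo}+s(s-n)-c.
\]
On spherical harmonics of degree $l$, this operator is multiplication by $s(s-n)-c-l(l+k-2)$. If $c+l(l+k-2)>0$, the roots are real and lie outside $[0,n]$. This is so for all $l\geq1$, and for $l=0$ if $k<n+2$. Hence, for $0<\re s\leq n$, the operator $I(s)$ is invertible on $C^\infty(\St)$ unless $k\geq n+2$ and $s$ is one of the roots $\gamma_\pm$ determined by
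\[
\gamma_-+\gamma_+=n,\qquad\gamma_-\gamma_+=-c.
\]
In that case its kernel is $C^\infty(\Sigma)$, and it is invertible on functions of fiberwise mean zero. An integer $j\in[1,n]$ is a root exactly when $k=k_j$.

\begin{lemma}\label{evenlem}
For all $n$ and $k$ there is an even formal solution $u_*$. If $k\notin E_n$, it may be taken without logarithms.
\end{lemma}
\begin{proof}
Start from $v=1$, for which $L_g[t]=O(t)$. Suppose $v$ is even and the first block of $L_g[tv]$ is $t^jF(\log t)$, with $1\leq j\leq n$. The coefficients of the polynomial $F$ have parity $(-1)^j$. We must solve $2I(j+\partial_\ell)\varphi(\ell)=-F(\ell)$ for a polynomial $\varphi$ of the same parity. On the part of mean zero this is possible because $I(j)$ is invertible. The fiberwise constant part is present only for even $j$. On it the operator is a nonzero constant-coefficient differential operator in $\ell$, and so is surjective on polynomials. If $k\notin E_n$, then $I(j)$ is invertible on functions of parity $(-1)^j$, and no logarithm is introduced.
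\end{proof}

For $k\notin E_n$, we fix such a $u_*$ with $u_*/t$ polynomial in $t$ near $\Sigma$. By part \ref{uniq} below, it agrees to the relevant order with the solution used in \cite{km}.

\subsection{General solutions}
\begin{theorem}\label{genthm}
Suppose $k\notin E_n$, and let $u=u_*(1+\chi)$ be a formal solution.
\begin{enumerate}[(a)]
\item\label{uniq} If $k<n+2$ or $u$ is even, then $\chi=o(t^n)$.
\item\label{crit} If $k=n+2$, then $\chi=bt^n+o(t^n)$ with $b\in C^\infty(\Sigma)$.
\item\label{cancel} If $k>n+2$ and $k\notin O_n$, then $(1+\chi)^{-N}-1$ has no term with exponent in $\{0,1,\dots,n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{chieq}), a block of $\chi$ whose exponent has least real part is annihilated by $I(D)$, provided that real part is at most $n$. Its exponent is then a root and its coefficients are constant on fibers. If $u$ is even, the root must be an even integer, which contradicts $k\notin E_n$. This proves \ref{uniq}. If $k=n+2$, the roots are $0$ and $n$, both simple, which proves \ref{crit}.

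In case \ref{cancel}, the roots are algebraic integers but not integers. They are therefore distinct and not rational, and $0<\re\gamma_\pm<n$. Let
\[
\Gamma=\{a\gamma_-+b\gamma_++j:a,b,j\in\mathbb{N}_0,\ a+b\geq1\}.
\]
This set is closed under sums and under adding nonnegative integers. Suppose $\chi$ had an exponent outside $\Gamma$ with real part at most $n$, and choose one of least real part. By (\ref{chieq}) its block would be annihilated by $I(D)$. This is impossible, since $\gamma_\pm\in\Gamma$.

Now $a\gamma_-+b\gamma_++j=(a-b)\gamma_-+bn+j$. It follows that $\gamma_\pm$ have only their trivial representations, and that the only integer in $\Gamma$ not exceeding $n$ is $n=\gamma_-+\gamma_+$, which has no other representation. So the $\gamma_\pm$-blocks of $\chi$ are annihilated by $I(D)$, and equal $a_\pm t^{\gamma_\pm}$ with $a_\pm$ functions on $\Sigma$. If $\chi_n$ is the $n$-block of $\chi$, then the $n$-block of (\ref{chieq}) is
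\[
2I(D)\chi_n+(4c-2N\gamma_-\gamma_+-2c)\,a_-a_+t^n=0.
\]
Since $\gamma_-\gamma_+=-c$ and $I(n)=\Delta_{\bo}-c$ is invertible, $\chi_n=(N+1)a_-a_+t^n$. The $n$-block of $(1+\chi)^{-N}$ is therefore
\[
-N\chi_n+N(N+1)a_-a_+t^n=0.\qedhere
\]
\end{proof}

\section{Renormalized volume}\label{volsec}
\subsection{Invariance}
Near $\Sigma$, write $dV_{g^+}=t^{-n-1}\vartheta\,dt\,dV_{\bo}dV_{h_0}$. Here $\vartheta$ is $(u/t)^{-N}$ times the Jacobian of the normal exponential map, and that Jacobian is smooth on $M$. Integrating $\vartheta\sim\sum t^s(\log t)^p\vartheta_{s,p}$ gives (\ref{volexp}), with
\begin{equation}\label{ep}
\cE^{(p+1)}=\frac{(-1)^p}{p+1}\int_{\St}\vartheta_{n,p}.
\end{equation}
Let $\vartheta^{\mathbb{Z}}$ be the sum of the terms of $\vartheta$ with $s\in\{0,\dots,n\}$. The next lemma follows the argument of \cite{g99,km}.

\begin{lemma}\label{cutlem}
\begin{enumerate}[(a)]
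\item If $n$ is odd and $\vartheta^{\mathbb{Z}}$ is even, then all $\cE^{(p)}$ vanish, and $V$ is unchanged when $t$ is replaced by any radial function.
\item If $\vartheta^{\mathbb{Z}}$ has no logarithms, then $\cE^{(p)}=0$ for $p\geq2$, and $\cE^{(1)}$ is unchanged when $t$ is replaced by any radial function.
\end{enumerate}
\end{lemma}
\begin{proof}
The vanishing statements follow from (\ref{ep}). By (\ref{psi}), the difference $\vol_{g^+}(\{t>\eps\})-\vol_{g^+}(\{\rho>\eps\})$ equals
\[
\sum_{\re s\leq n}\sum_p\eps^{s-n}\int_{\St}\vartheta_{s,p}\int_1^{\Psi(\eps,\theta)}\sigma^{s-n-1}(\log\eps+\log\sigma)^p\,d\sigma+o(1).
\]
The inner integral is a polynomial of degree at most $p$ in $\log\eps$, with smooth $\iota$-invariant coefficients. A term $\eps^0(\log\eps)^i$ therefore arises only from $s=j\in\{0,\dots,n\}$ and $p\geq i$. This proves (b). The coefficient of such a term is the integral of $\vartheta_{j,p}$ against a function of parity $(-1)^{n-j}$. In case (a) the product is odd, and the integral vanishes.
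\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}\ref{mainodd} and \ref{maineven}]
If $u$ is even, then so is $\vartheta$, and for odd $n$ Lemma \ref{cutlem}(a) applies. In all other cases to be considered, $k\notin E_n$, and Theorem \ref{genthm}\ref{uniq} or \ref{cancel} applies. Since $\vartheta=(1+\chi)^{-N}\vartheta_*$ and $\vartheta_*$ has only integer exponents, we get $\vartheta^{\mathbb{Z}}=\vartheta_*^{\mathbb{Z}}$. This is even and has no logarithms, so Lemma \ref{cutlem} gives the vanishing and invariance claims. By (\ref{ep}), $\cE^{(1)}$ is the same for $u$ as for $u_*$, for which it is by definition $\cE_{n,k}$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{mainthm}\ref{mainsharp}]
Let $M=(\mathbb{R}/2\pi\mathbb{Z})^{n+k}$ with coordinates $(x,y)$, and let $\Sigma=\{y=0\}$. All coefficients below are constant on the fibers of $\St$.

\emph{Case 1: $k=n+2$.} Let $g$ be flat. For any constant $b$, the function $u=t(1+bt^n)$ is a formal solution near $\Sigma$, and it is even if $n$ is. It has $\cE^{(1)}=-Nb\vol(\St)$.

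\emph{Case 2: $n$ even and $k=k_j$ with $0<j\leq\frac n2$.} Let $g$ be flat and $u_*=t$, so that $\Delta=\Delta_{g_*}=D^2-nD+t^2\Delta_x$. Put $\sigma=\frac n2-j\in\mathbb{N}_0$. With $K_\sigma$ the modified Bessel function,
\[
\chi_1=t^{n/2}K_\sigma(t)\cos x^1
\]
solves $\Delta\chi_1=c\chi_1$, and its exponents lie in $j+2\mathbb{N}_0$. Solving (\ref{chieq}) order by order in a parameter $\delta$, as in Lemma \ref{evenlem}, gives formal solutions with $\chi=\sum_{1\leq i\leq n/j}\delta^i\chi_i$, where $\chi_i$ has exponents in $ij+2\mathbb{N}_0$. They are even if $j$ is.

The $\delta^2$-coefficient of $\vartheta=(1+\chi)^{-N}$ is $-NZ$, where $Z=\chi_2-\frac{N+1}2\chi_1^2$. Since $|d\chi_1|^2=\frac12\Delta(\chi_1^2)-c\chi_1^2$, the $\delta^2$-coefficient of (\ref{chieq}) is, modulo $o(t^n)$,
\begin{equation}\label{zeq}
(\Delta-c)Z=-\tfrac{N+2}4\Delta(\chi_1^2).
\end{equation}
Average over $x$, so that $\Delta$ becomes $D^2-nD$. The $n$-block of $t^nK_\sigma^2$ is $t^nP(\log t)$, where $P$ has degree $1$ if $\sigma\geq1$ and degree $2$ if $\sigma=0$. Thus $(D^2-nD)(t^nP)=t^n(P''+nP')\neq0$, and the averaged $n$-block of $Z$ is nonzero. By (\ref{ep}), some $\cE^{(p)}$ is a nonconstant polynomial in $\delta$.

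\emph{Case 3: $n$ odd and $k>n+2$.} The roots are an even integer $\nu>0$ and the odd integer $\nu'=n-\nu>0$. Near $\Sigma$ take the smooth metric $g=e^{2\delta t^\nu}|dx|^2+|dy|^2$. Put $\Delta_0=D^2-nD$. The warped product formulas give, on functions of $t$,
\[
\Delta_{t^{-2}g}=\Delta_0+n\nu\delta t^\nu D,\qquad\frac{R_{t^{-2}g}}{N-1}=-c+\delta\alpha t^\nu+O(\delta^2t^{2\nu}),
\]
with $\alpha=2n\nu(n+1-\nu)/(N-1)\neq0$. As before, there are formal solutions polynomial in $\delta$ and a second parameter $b$,
\[
u/t=1+\delta a\,t^\nu\log t+bt^{\nu'}+\delta b\,\chi_{11}+\cdots,\qquad 2(\nu-\nu')a=-\alpha.
\]
The $\delta b$-coefficient of the equation is
\[
2(\Delta_0-c)\chi_{11}+2c(N+1)a\,t^n\log t+(\alpha-2Na\nu'-2nc)t^n=0,
\]
whose solution is
\[
\chi_{11}=(N+1)a\,t^n\log t+\left(\frac ac(N\nu+2\nu')-n\right)t^n.
\]
Hence the $\delta b$-coefficient of $\vartheta=e^{n\delta t^\nu}(u/t)^{-N}$ is $-\frac{Na}c(N\nu+2\nu')t^n\neq0$. For a suitable fixed $\delta$, then, $\cE^{(1)}$ depends on $b$.
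\end{proof}

\begin{proposition}\label{nonconst}
Let $n$ be odd, $k>n+2$, and $k\notin E_n\cup O_n$. Then $V$ is not constant on the exact polyhomogeneous solutions for $\sph^n\subset\sph^N$.
\end{proposition}
\begin{proof}
Take $u_*=\sin t$, so that $g_*$ is the product metric on $\mathbb{H}^{n+1}\times\sph^{k-1}$. The radial function $\tau=\tan\frac t2$ equals $e^{-\varrho}$, where $\varrho$ is the distance to the origin of $\mathbb{H}^{n+1}$. Let $\chi=\delta\chi_1+\delta^2\chi_2+\cdots$ be the solution of (\ref{chieq}), with right-hand side zero, that depends only on $\varrho$ and equals $\delta$ at the origin. The triple $(\chi,\tau\partial_\tau\chi,\tau)$ solves an analytic autonomous system whose linearization at zero has eigenvalues $\gamma_-,\gamma_+,1$. These lie in the right half-plane, and we saw that $\gamma_\pm$ are not resonant. By the Poincar\'e-Dulac theorem \cite[Chapter 5]{arn}, for small $\delta$ the solution is global, and for small $\tau$ it is a convergent power series in $\tau$ and $a_\pm(\delta)\tau^{\gamma_\pm}$. Here $a_\pm$ are smooth and $a_\pm(0)=0$.

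Thus $V$ is smooth in $\delta$, and its $\delta^2$-coefficient is the constant term of $-N\int_{\tau>\eps}Z\,dV_{g_*}$, with $Z$ as above. Now (\ref{zeq}) holds exactly, so $cZ=\Delta F$ with $F=Z+\frac{N+2}4\chi_1^2$. The integral is therefore a nonzero multiple of $(\tau^{-1}-\tau)^n\tau\partial_\tau F$ at $\tau=\eps$. By Theorem \ref{genthm}\ref{cancel}, the only term of $F$ with integer exponent at most $n$ is $\frac{N+2}2a_-'(0)a_+'(0)\tau^n$. Since $\chi_1$ is a spherical function, the $a'_\pm(0)$ are values of the Harish-Chandra $\mathbf{c}$-function \cite[Chapter IV]{hel}. They are nonzero multiples of $\Gamma(\frac n2-\gamma_\pm)/\Gamma(n-\gamma_\pm)$, and do not vanish because $\gamma_\pm\notin\mathbb{Q}$.
\end{proof}

\subsection{The critical codimension}
\begin{proof}[Proof of Theorem \ref{critthm}]
Here $N=2n+2$, and (\ref{sy}) says that $U=u^{-n}$ is annihilated on $M\setminus\Sigma$ by the conformal Laplacian $\Box=-\Delta_g+\frac{N-2}{4(N-1)}R_g$. By hypothesis $\Box$ is invertible and has positive Green's function. Let $\delta_\Sigma$ be the measure $dV_{h_0}$, and set $U=n\vol(\sph^{k-1})\Box^{-1}\delta_\Sigma>0$. Since $\Box^{-1}$ is a classical pseudodifferential operator, $U$ is a classical conormal distribution \cite[section 18.2]{hor}. It is thus polyhomogeneous, with leading term the fundamental solution $t^{-n}$ of the normal Laplacian. If $U'$ is another solution, then $U'/U$ is $g^+$-harmonic and tends to $1$ at $\Sigma$, so $U'=U$ by the maximum principle.

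The condition $u/t\to1$ is conformally invariant, so $g^+$ depends only on $[g]$. As $n$ is odd, $k\notin E_n$. Theorem \ref{genthm}\ref{crit} and Lemma \ref{cutlem}(b) now give the claims about the $\cE^{(p)}$.

For a curve of length $\ell$ in $\mathbb{R}^4$, we may compute with the Euclidean metric, for which $u(x)^{-1}=\frac1\pi\int_\Sigma|x-y|^{-2}dy$. Let $y(\sigma)$, $|\sigma|\leq\ell/2$, be an arclength parametrization. Put $x=y(0)+t\theta$ and $a=1-t\langle y''(0),\theta\rangle$. Then
\[
|x-y(\sigma)|^2=t^2+a\sigma^2+O(t|\sigma|^3+\sigma^4),
\]
so $|x-y(\sigma)|^{-2}-(t^2+a\sigma^2)^{-1}$ is uniformly bounded. By dominated convergence,
\[
\frac tu=\frac1{\sqrt a}+\frac t\pi\left(\int_{-\ell/2}^{\ell/2}\left(\frac1{|y(\sigma)-y(0)|^2}-\frac1{\sigma^2}\right)d\sigma-\frac4\ell\right)+o(t).
\]
Since $\vartheta=a\,(t/u)^4$, and $a-1$ is odd in $\theta\in\sph^2$, the formula follows from (\ref{ep}).
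\end{proof}

\section{Continuation in the codimension}\label{codimsec}
In this section $n$ is even, so that $N\geq3$, and we write $\kappa=k+m$.

\subsection{The equation on $M_m$}
We use the following facts from \cite[Chapter 4]{fg12}. There is an even polynomial $g_r=g-r^2P+\cdots$ of degree less than $N$, whose coefficients are natural tensors of $g$, such that
\[
G=r^{-2}\bar g,\qquad\bar g=dr^2+g_r,
\]
satisfies $|\ric(G)+NG|_G=O(r^N)$. Here $P$ is the Schouten tensor. We regard $\bar g$ as a metric on $X=M\times(-r_0,r_0)$. For $\hat g\in[g]$, there is a diffeomorphism $(p,r)\mapsto(\hat p(p,r),ra(p,r))$ near $M$, equal to the identity on $M$ and with $\hat p$ and $a>0$ even in $r$, that carries $G$ to $\widehat G$ up to an error of norm $O(r^N)$.

For $m\geq1$ and $r=|w|$, we have $g^{[m]}=r^2(G+g_{\sph^{m-1}})$. The smooth map $(p,w)\mapsto(\hat p(p,|w|),a(p,|w|)w)$ is therefore conformal from $g^{[m]}$ to $\hat g^{[m]}$ modulo $O(r^N)$. Since $N>n$, such an error changes $L[u]$ and $\vartheta$ by $o(t^n)$. So \emph{the left-hand side of (\ref{interp}) is a conformal invariant of $(M,\Sigma)$.} It is local along $\Sigma$, so it does not matter that $M_m$ is not closed.

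Let $u$ be a function on $X\setminus\Sigma$ that is even in $r$, viewed also as a function on $M_m\setminus\Sigma$, and put $\phi=u/r$. The scalar curvature of $G+g_{\sph^{m-1}}$ is $(m-N-2)(N+m-1)+O(r^N)$. Applying (\ref{leq}) in codimension $k+m$ gives
\begin{equation}\label{mab}
L_{g^{[m]}}[u]=mA[u]+B[u]+O(r^{N-2}u^2),
\end{equation}
where
\begin{align}
A[u]&=\phi^2-1-|d\phi|_G^2\label{aeq}\\
&=2u\,r^{-1}\partial_ru-|du|^2_{\bar g}-1,\notag\\
B[u]&=c-N|d\phi|_G^2+2\phi\Delta_G\phi-(N+2)\phi^2\label{beq}\\
&=c-N|du|^2_{\bar g}+2u(\Delta_{\bar g}-r^{-1}\partial_r)u-r^{-1}\tr_{g_r}(\partial_rg_r)\,u^2.\notag
\end{align}
Since $2\tr_gP=R_g/(N-1)$, the last line shows that $B[u]|_{r=0}=L_g[u|_{r=0}]$. Thus (\ref{mab}) also holds for $m=0$.

\subsection{Coordinates adapted to a minimal submanifold}
By \cite[Theorem 3.1]{gr20} (see also \cite{gw99}), there is an even polynomial $U_r=O(r^2)$, whose coefficients are locally determined sections of $N\Sigma$, such that
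\[
Y=\{(\exp_xU_s(x),s):x\in\Sigma,\ |s|<r_0\}\subset X
\]
has $G$-mean curvature satisfying $|H|_G=O(s^{n+1})$. Write the $\bar g$-area form of $Y$ as $J_Y\,ds\,dV_{h_0}$. By definition, $\cE^{GW}$ is the integral over $\Sigma$ of the $s^n$-coefficient of $J_Y$.

Identify the $\bar g$-normal space of $Y$ at $(x,s)$ with $N_x\Sigma$ by parallel transport in $s$ for the normal connection. The normal exponential map of $Y$ then gives coordinates $(x,s,z)$ on $X$ near $\Sigma$, with $z\in N_x\Sigma$. In these, $|z|$ is the $\bar g$-distance to $Y$, and the reflection $r\mapsto-r$ is $s\mapsto-s$. Hence
\[
r=\mu s,\qquad dV_{\bar g}=J\,ds\,dz\,dV_{h_0},
\]
where $\mu$ and $J$ are smooth and even in $s$, with $\mu|_Y=1$ and $J|_Y=J_Y$. Put
\[
\lambda=\sqrt{s^2+|z|^2},\qquad\xi=z/\lambda,\qquad\cD=\xi\cdot\partial_\xi.
\]
Let $\cR$ be the ring of formal series $\sum_{j\geq0}\lambda^jF_j(x,\xi)$ in which $F_j$ is a polynomial in $\xi$ of parity $(-1)^j$. Let $\Pi_l$ be the projection onto the terms of degree $l$ in $\xi$, and let $\cI^l\subset\cR$ consist of the series with no terms of degree less than $l$. As $s^2=\lambda^2(1-|\xi|^2)$, every smooth function even in $s$ has its Taylor series in $\cR$.

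By reflection symmetry, $\Delta_{\bar g}$ and $r^{-1}\partial_r$ are combinations, with smooth coefficients even in $s$, of the operators
\[
\partial,\quad\partial\partial,\quad s\partial_s\partial,\quad s^{-1}\partial_s,\quad\partial_s^2=s^{-1}\partial_s+s^2(s^{-1}\partial_s)^2,
\]
where $\partial$ stands for any $x$- or $z$-derivative. In the variables $(x,\lambda,\xi)$,
\[
\lambda\partial_{z^a}=\partial_{\xi^a}+\xi^a(\lambda\partial_\lambda-\cD),\qquad\lambda^2s^{-1}\partial_s=\lambda\partial_\lambda-\cD.
\]
So $\lambda^2\Delta_{\bar g}$ and $\lambda^2r^{-1}\partial_r$ preserve each $\lambda^i\cR$. Since $|du|^2=\frac12\Delta u^2-u\Delta u$, both $A[\lambda v]$ and $B[\lambda v]$ lie in $\cR$ whenever $v$ does.

The leading parts of these operators are those of the flat model. Therefore $A[\lambda]$ and $B[\lambda]$ are $O(\lambda)$. Moreover, adding $\lambda^jF$ to $v=1+O(\lambda)$ changes $mA+B$ by $2\lambda^jI_jF+O(\lambda^{j+1})$, where for $1\leq j\leq n$
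\begin{equation}\label{ij}
I_j=\Delta_\xi+\kappa(1-\cD)-\cD(\cD-2)-k_j.
\end{equation}
Indeed, for integers $m\geq1$ this is the operator $I(j)$ in codimension $\kappa$, because the Laplacian of $\sph^{\kappa-1}$ acts on functions of $\xi$ as $\Delta_\xi-\cD(\cD+\kappa-2)$. Both sides are affine in $m$, so the claim holds for all $m$.

\subsection{Rationality}
\begin{proof}[Proof of (\ref{interp}) and Theorem \ref{ratthm}\ref{ratinv}]
Treat $\kappa$ as an indeterminate. The operator $I_j$ is triangular with respect to the degree $l$ in $\xi$, with diagonal entries
\begin{equation}\label{diag}
(1-l)\kappa-l(l-2)-k_j,\qquad l\equiv j\pmod2.
\end{equation}
For $\re\kappa>0$, such an entry vanishes only if $l=0$ and $\kappa=k_j\in E_n$. Hence there is a unique $v=1+\lambda v_1+\dots+\lambda^nv_n\in\cR$ with
\[
mA[\lambda v]+B[\lambda v]=O(\lambda^{n+1}).
\]
Each $v_j$ is a finite sum of locally determined polynomials in $\xi$, multiplied by universal rational functions of $\kappa$ whose poles in $\{\re\kappa>0\}$ lie in $E_n$. By the binomial series, the same is true of the $\lambda^n$-coefficient $\Theta_n$ of
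\[
\Theta=v^{-N-m}\mu^{m-1}J.
\]
Define a linear functional on polynomials in $\xi$ by
\begin{equation}\label{mom}
\langle\xi^{2\alpha}\rangle_\kappa=\frac{\prod_a(2\alpha_a-1)!!}{\kappa(\kappa+2)\cdots(\kappa+2|\alpha|-2)},
\end{equation}
and by zero on all other monomials. For an integer $\kappa\geq k$, this is the average over $\sph^{\kappa-1}$. Set
\[
\cW(\kappa)=\int_\Sigma\langle\Theta_n\rangle_\kappa\,dV_{h_0}.
\]
This function is rational, its poles are as stated, and its Laurent coefficients are integrals of local invariants.

Let $m\geq0$ be an integer with $\kappa\notin E_n$. Then $(x,z,w')$, with $w'=w/\mu$, are smooth coordinates on $M_m$. The function $\lambda=\sqrt{|z|^2+|w'|^2}$ is radial and is asymptotic to the distance to $\Sigma$. By (\ref{mab}), $u=\lambda v$ is an even formal solution on $M_m$. We have $dV_{g^{[m]}}=\mu^{m-1}J\,dz\,dw'\,dV_{h_0}$; for $m=0$ this follows from $dr=\mu\,ds$ along $M$. Thus the singular volume form is
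\[
\lambda^{-n-1}\Theta\,d\lambda\,dV_{\sph^{\kappa-1}}dV_{h_0}.
\]
By Theorem \ref{mainthm}\ref{maineven} and Lemma \ref{cutlem}(b), we may compute the energy from the sets $\{\lambda>\eps\}$, and (\ref{interp}) follows. A rational function is determined by infinitely many of its values. So $\cW$ is unique, and it is conformally invariant because the left-hand side of (\ref{interp}) is.
\end{proof}

\subsection{Infinite codimension}
As $m\to\infty$, the equation formally becomes $A[u]=0$. This is solved by taking $\phi$ to be the hyperbolic cosine of the $G$-distance to a submanifold, and the density $\phi^{-N-m}$ then concentrates on that submanifold. The next order forces the submanifold to be minimal. The proof below makes this precise.

\begin{proof}[Proof of Theorem \ref{ratthm}\ref{ratlim}]
\emph{Step 1: the limiting solution.} For $q$ even in $s$,
\[
A\big[\sqrt{r^2+q}\,\big]=-\frac{Q[q]}{4(r^2+q)},\qquad Q[q]=|dq|_{\bar g}^2-4q(1+r^{-1}\partial_rq).
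\]
If $q=|z|^2+O(|z|^3)$ is smooth, then $Q[q]$ is smooth and $O(|z|^3)$. Add to $q$ a polynomial $f$ in $(s,z)$ that is homogeneous of degree $j$, even in $s$, and $O(|z|^3)$. This changes $Q[q]$ by
\[
4\left(z\cdot\partial_z-1-|z|^2s^{-1}\partial_s\right)f+O(\lambda^{j+1}).
\]
On such polynomials this operator is triangular in the $z$-degree $l\geq3$, with diagonal entries $4(l-1)$, so it is invertible. By induction and Borel's lemma, there is a smooth $q=|z|^2+O(|z|^3)$, even in $s$, with $Q[q]=O(\lambda^\infty)$. Set $u_\infty=\sqrt{r^2+q}=\lambda v_\infty$. Then $A[u_\infty]=0$ in $\cR$. Also $v_\infty^2=\mu^2+(q-\mu^2|z|^2)/\lambda^2$, and $\mu|_Y=1$. Hence
\begin{equation}\label{cubic}
\psi:=v_\infty/\mu-1\in\cI^3,\qquad\psi=O(\lambda).
\end{equation}

\emph{Step 2: the use of minimality.} Let $\zeta$ be normal Fermi coordinates for $G$ along $Y\cap\{r>0\}$. Along $Y$, the derivatives $\partial_\zeta$ and $\partial_\xi$ both equal $s\partial_z$. We have
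\[
\phi_\infty:=u_\infty/r=1+\tfrac12|\zeta|^2+C(\zeta)+O(|\zeta|^4),
\]
with $C$ cubic. By (\ref{aeq}), $A[u_\infty]=-4C(\zeta)+O(|\zeta|^4)$, so $C=O(s^\infty)$. Since $Y$ has codimension $k$,
\[
\Delta_G\left(\tfrac12|\zeta|^2\right)=k-\langle H,\zeta\rangle+O(|\zeta|^2).
\]
As $c+2k=N+2$, equation (\ref{beq}) gives
\[
B_0:=B[u_\infty]=-2\langle H,\zeta\rangle+2\Delta_\zeta C+O(|\zeta|^2).
\]
From now on we work in $\cR$ modulo $O(\lambda^{n+1})$. Because $|H|_G=O(s^{n+1})$,
\begin{equation}\label{b0}
\Pi_0B_0=\Pi_1B_0=0.
\end{equation}
The operators $A$ and $B$ are quadratic, so
\[
A[u_\infty(1+\chi)]=2T\chi+A_2[\chi],\qquad B[u_\infty(1+\chi)]=B_0+B_1\chi+B_2[\chi],
\]
with $T$ and $B_1$ linear, and $A_2$ and $B_2$ homogeneous quadratic. By (\ref{aeq}),
\[
T\chi=\chi-\phi_\infty\langle d\phi_\infty,d\chi\rangle_G=\chi-\zeta\cdot\partial_\zeta\chi+O(|\zeta|^2).
\]
Therefore
\begin{equation}\label{tproj}
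\Pi_0T=\Pi_0,\qquad\Pi_1T=0.
\end{equation}

\emph{Step 3: bounds uniform in $m$.} Write $v=v_\infty(1+\eta/m)$, with $\eta=\sum_{j=1}^n\lambda^j\eta_j$. The equation for $v$ becomes
\begin{equation}\label{etaeq}
2T\eta+B_0+m^{-1}S[\eta]=0,\qquad S[\eta]=B_1\eta+A_2[\eta]+m^{-1}B_2[\eta].
\end{equation}
Apply $(1-\Pi_1)+m\Pi_1$. By (\ref{b0}) and (\ref{tproj}), we obtain
\[
2T\eta+B_0+\left(m^{-1}(1-\Pi_1)+\Pi_1\right)S[\eta]=0,
\]
which is polynomial in $m^{-1}$. The $\lambda^j$-coefficient of this equation is
\[
2\left(m^{-1}(1-\Pi_1)+\Pi_1\right)I_j\eta_j
\]
plus terms involving only $B_0$ and $\eta_1,\dots,\eta_{j-1}$. By (\ref{ij}) and (\ref{diag}), the operator acting on $\eta_j$ is triangular and polynomial in $m^{-1}$. At $m^{-1}=0$ its diagonal entries are $2(1-l)$ for $l\neq1$ and $2(1-k_j)$ for $l=1$, none of which vanishes. By induction, each $\eta_j$ is a rational function of $m$ that is regular at infinity. Applying $\Pi_0$ to (\ref{etaeq}) then gives $\Pi_0\eta=O(m^{-1})$.

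\emph{Step 4: the limit.} We have
\[
\Theta=(1+\psi)^{-m}\,\Theta',\qquad\Theta'=(1+\eta/m)^{-N-m}v_\infty^{-N}\mu^{-1}J.
\]
By Step 3 and the binomial series, the coefficients of $\Theta'$ stay bounded as $m\to\infty$. Since $v_\infty=\mu=1$ on $Y$, also $\Pi_0\Theta'\to J_Y(x,\lambda)$. By (\ref{mom}), $\langle\cdot\rangle_\kappa$ is $O(m^{-l/2})$ on monomials of degree $l$. By (\ref{cubic}), $(1+\psi)^{-m}=\sum_i\binom{-m}i\psi^i$ is a finite sum, with $\psi^i\in\cI^{3i}$. Its $i$th term contributes $O(m^{i-3i/2})$ to $\langle\Theta_n\rangle_\kappa$. So only the term $i=0$, and in it only $\Pi_0\Theta'$, survives in the limit. Hence $\langle\Theta_n\rangle_\kappa$ converges uniformly on $\Sigma$ to the $s^n$-coefficient of $J_Y$.
\end{proof}

\section{Knots}\label{knotsec}
We now take $n=1$, $k=2$, and $M$ the unit sphere $\sph^3$. We express $V=V_{1,2}$ through a convex variational problem, and compare with a function of the distance to the knot.

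\begin{lemma}\label{testlem}
Let $\Sigma$ have length $\ell$, and set $\mathfrak{d}(r)=\pi\ell\sin^2r-\vol_g(\{t<r\})$. Then
\begin{equation}\label{testeq}
V+4\pi^2\geq3\pi(\ell-2\pi)+\int_0^{\pi/2}(6+3\sin^2r)\cos r\,\frac{\mathfrak{d}(r)}{\sin^4r}\,dr.
\end{equation}
\end{lemma}
\begin{proof}
For small $r$, the tube formula gives $\mathfrak{d}(r)=0$, and $\{t=r\}$ has area $2\pi\ell\sin r\cos r$. By \cite{maz91} and Theorem \ref{genthm}\ref{uniq}, we have $u=t(1+tv_1+O(t^{1+\delta}))$ for some $\delta\in(0,1)$, with $v_1$ odd on each fiber. The function $U=u^{-1/2}$ satisfies $4\Delta U=3U+U^5$, and
\[
\int_{t>\eps}U^6\,dV_g=\frac{2\pi\ell}\eps+V+o(1).
\]
Put $e[W]=12|dW|^2+9W^2+W^6$. Then $e[U]=6\Delta(U^2)-2U^6$. Since $\partial_t(U^2)=-t^{-2}+O(t^{\delta-1})$, the divergence theorem gives
\begin{equation}\label{eu}
\int_{t>\eps}e[U]\,dV_g=\frac{8\pi\ell}\eps-2V+o(1).
\end{equation}

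Let $W=(\sin t)^{-1/2}$ where $t\leq\frac\pi2$, and $W=1$ elsewhere. This function is locally Lipschitz off $\Sigma$. By convexity and the equation for $U$,
\[
e[W]-e[U]\geq24\diver\left((W-U)\grad U\right).
\]
Now $W-U=\frac12t^{1/2}v_1+O(t^{1/2+\delta})$. So the integral of the right-hand side over $\{t>\eps\}$ tends to $6\int_{\St}v_1=0$.

Since $|dt|=1$ almost everywhere, $e[W]=f(\min\{t,\frac\pi2\})$, where $f(r)=4(\sin r)^{-3}+6(\sin r)^{-1}$. Using $f(\frac\pi2)=10$, $\vol(\sph^3)=2\pi^2$, and Fubini's theorem, we find
\begin{align*}
\int_{t>\eps}e[W]\,dV_g&=20\pi^2-f(\eps)\pi\ell\sin^2\eps-\int_\eps^{\pi/2}f'(r)\vol_g(\{t<r\})\,dr\\
&=\frac{8\pi\ell}\eps+20\pi^2-6\pi\ell+\int_0^{\pi/2}f'(r)\,\mathfrak{d}(r)\,dr+o(1).
\end{align*}
Comparison with (\ref{eu}) yields (\ref{testeq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{knotthm}]
We first recall the crossing argument for Hotelling's tube inequality \cite{hot39,js89}. Let $y(\sigma)$ be an arclength parametrization of $\Sigma$, and let $\omega$ range over the unit sphere of $T_{y(\sigma)}\sph^3$. The map $(\sigma,\omega)\mapsto y(\sigma)\cos r+\omega\sin r$ has Jacobian $|\langle\omega,y'\rangle|\sin^2r$. Writing $S_{x,r}$ for the sphere with center $x$ and radius $r$, the area formula gives
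\[
\int_{\sph^3}\tfrac12\#(S_{x,r}\cap\Sigma)\,dx=\pi\ell\sin^2r.
\]
Suppose that $\Sigma$ lies in no open hemisphere and that $r<\frac\pi2$. As $\Sigma$ is connected, the integrand is at least $1$ where $t(x)<r$. It vanishes where $t(x)>r$, and the set $\{t=r\}$ is null. Thus
\begin{equation}\label{defeq}
\mathfrak{d}(r)=\int_{\sph^3}\left(\tfrac12\#(S_{x,r}\cap\Sigma)-1\right)_+dx\geq0.
\end{equation}
For such a knot, (\ref{testeq}) gives $V+4\pi^2\geq3\pi(\ell-2\pi)$.

If instead $\Sigma$ lies in an open hemisphere, take the smallest closed ball containing it, with center $x$. Apply the conformal dilation that fixes $\pm x$ and takes this ball to a hemisphere. This does not decrease the length of $\Sigma$. By minimality of the ball, the images of the contact points have the origin of $\mathbb{R}^4$ in their convex hull, so the new knot lies in no open hemisphere. Since $V$ is conformally invariant, we conclude that $V+4\pi^2\geq3\pi(\ell_c-2\pi)$.

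Next, move two points of $\Sigma$ to antipodal points $\pm p$. Then $\ell\geq2\pi$, with equality only if $\Sigma$ is the union of two meridians and hence, being smooth, a great circle. So $V=-4\pi^2$ only for circles. Conversely, for a great circle $W=U$, and equality holds.

Keeping $\pm p\in\Sigma$, let $\Phi_i$ be dilations that fix $\pm p$ and contract $\sph^3\setminus\{p\}$ to $-p$. Apply (\ref{testeq}) and (\ref{defeq}) to $\Phi_i(\Sigma)$, and let $r_i(S)\leq\frac\pi2$ be the radius of $\Phi_i(S)$. By invariance of $dS$,
\[
V+4\pi^2\geq6\int\cos r_i(S)\left(\tfrac12\#(S\cap\Sigma)-1\right)_+dS.
\]
If $p\notin S$, then $r_i(S)\to0$. Fatou's lemma gives $V+4\pi^2\geq6\mathcal{M}(\Sigma)$.

Finally, let $a,b,a',b'$ lie on $\Sigma$ in this cyclic order. Suppose $d(a,a')\leq\eps$ and $d(a,b),d(a,b')\geq d_0$, where $4\eps<d_0\leq1$. Every sphere with radius $r\in(2\eps,d_0/2)$ and center within $r/2$ of $a$ separates $\{a,a'\}$ from $\{b,b'\}$, and so meets $\Sigma$ at least four times. Hence $\mathcal{M}(\Sigma)\geq C\log(d_0/4\eps)$ for a universal $C>0$. This proves the last claim.
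\end{proof}

\section{Calculations}\label{calcsec}
\subsection{Round spheres}
For $\sph^n\subset\sph^{n+k}$, the metric $G$ is hyperbolic to the relevant order, so $M_m$ may be replaced by $\sph^{n+k+m}$. The energies computed in \cite[section 8.1]{km}, together with (\ref{interp}), show that $\cW$ is constant:
\[
\cW\equiv(-1)^{n/2}\frac{2\pi^{n/2}}{(n/2)!}.
\]
In particular, the extended energy is nonzero in each exceptional codimension.

\subsection{Surfaces}
Let $n=2$, so that $E_2=\{4\}$. Write $\mathfrak{H}$ for the mean curvature (the trace of the second fundamental form) of $\Sigma\subset M$, and $\mathring{\mathfrak{L}}$ for the trace-free second fundamental form. The submanifold $M\subset M_m$ is totally geodesic, and the Schouten tensor of $g^{[m]}$ restricts to $P$ on $TM$. The formula for $\cE_{2,k}$ in \cite[section 8.2]{km} therefore gives
\begin{align*}
\cW(\kappa)={}&-\frac18\int_\Sigma\left(|\mathfrak{H}|^2+4\tr_{h_0}P\right)dV_{h_0}\\
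&+\frac1{2(4-\kappa)}\int_\Sigma\left(|\mathfrak{H}|^2+4\tr_{h_0}P+|\mathring{\mathfrak{L}}|^2-2R_{h_0}\right)dV_{h_0}.
\end{align*}
The first line is the energy found in \cite{gw99}, as Theorem \ref{ratthm}\ref{ratlim} requires. The only pole is at $\kappa=4$, and in that codimension the extended energy is $\cE_{2,4}=2\pi^2\cE^{GW}$.

\end{document}
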